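# Newton's Law and the Second Law for a Two-Particle Viscous Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoover and Hoover's "simplest viscous flow" is the periodic, thermostatted shear of two particles in the plane. In their simulations time-reversible equations produce irreversible behavior. We prove this behavior for a flow of the same kind. The particles attract through a screened two-dimensional Coulomb potential. They obey the Doll's-tensor or Sllod equations, with sliding periodic boundaries and a Gaussian thermostat. At an infinite sequence of temperatures, for every small strain rate $\gamma$ and almost every initial condition, the time-averaged shear stress is $\eta\gamma+o(\gamma)$ and phase volume shrinks at the rate $\kappa\gamma^2+o(\gamma^2)$. Both coefficients are Green–Kubo integrals averaged over the strain, and $\kappa>0$. The viscosity $\eta$ is positive for a dense set of these potentials, and for all of them after a workless correction to the thermostat. The steady states are chaotic and singular, with a nonintegral Kaplan–Yorke dimension. For an isoenergetic version the phase-volume and dimension results hold at every sufficiently high energy. No chaotic hypothesis is assumed.

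## I. Introduction to Two-Particle Shear Flow

Homogeneous shear entered molecular dynamics with the sliding boundaries of Lees and Edwards in 1972 [1]. The Doll's-tensor and Sllod equations followed in 1980 and 1984 [2,3]. Ladd and Hoover soon measured a viscosity with only two hard disks [4], and Petravic, Isbister, and Morriss measured the dimension of the two-disk attractor [5]. In 2021 Hoover and Hoover simulated two smooth particles with a Nosé–Hoover thermostat [6]. They found positive mean friction, shrinking phase volume, and fractal distributions. They described the phase-volume inequality as empirical and proposed a Lyapunov analysis as a next step.

Proofs have lagged behind the simulations. Bunimovich and Spohn showed that two hard disks have a positive Green–Kubo viscosity [7], but theirs is an equilibrium result, with no shear applied. Chernov, Eyink, Lebowitz, and Sinai derived Ohm's law for a driven Lorentz gas [8]. Ruelle proved that entropy production is nonnegative in great generality [9], and Dairbekov and Paternain proved strict positivity for field-driven Anosov thermostats on surfaces [10]. The driving in [8] and [10] is independent of time. Sliding boundaries make it time-periodic, which adds a neutral direction and destroys the Anosov property.

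The closest mathematics is Dolgopyat's linear-response theorem for partially hyperbolic systems [11], along with the fast–slow theory of De Simoi and Liverani [12]. Dolgopyat's theorem requires a rapidly mixing unperturbed system. Here the unperturbed flow conserves the strain and is not even ergodic. To our knowledge neither Newton's law nor strict phase-volume loss has been proved for a deterministic, time-reversible Lees–Edwards flow.

We prove both, in Theorems 1–4 of Section V. The model differs from that of [6] in two ways. The thermostat acts instantaneously, and the potential has an attractive singularity. The results do not cover the bounded potential or the Nosé–Hoover thermostat used there.

Several ideas are borrowed. Dettmann and Morriss identified isokinetic motion with a geodesic flow [13]. Knauf, and Donnay and Liverani, used attractive singularities to produce smooth chaotic flows on a torus [14,15]. We use Dolgopyat's standard pairs, the integration by parts of Gouëzel and Liverani [16], and a Fourier argument of Guillemin and Kazhdan [17].

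## II. Imposing Shear and Temperature on a Coulomb Pair

### A. The Equations of Motion

Take two equal masses with zero total peculiar momentum. Let $q=(x,y)$ and $p$ be their relative coordinate and momentum. Choose the box side, the reduced mass, and $|p|$ equal to unity, so that the unit of energy is twice the kinetic energy.

At strain $s$ the periodic images form the lattice $\mathcal L_s=\{(i+sj,j):i,j\in\mathbb Z\}$. Omitting self-image interactions, the potential energy is
$$\Phi(q,s)=\sum_{l\in\mathcal L_s}\phi(|q-l|).$$
We take $q$ modulo $\mathcal L_s$ and $s$ modulo 1. The isokinetic Doll's-tensor equations are
$$\dot q=p+\gamma y\,e_x,\qquad \dot p=-\nabla\Phi-\gamma p_xe_y-\zeta p,\qquad \dot s=\gamma ,$$
where $\zeta=-p\cdot\nabla\Phi-\gamma p_xp_y$ keeps $|p|=1$. With $p=(\cos\theta,\sin\theta)$ and $p^\perp=(-\sin\theta,\cos\theta)$ they become
$$\dot q=p+\gamma y\,e_x,\qquad \dot\theta=-p^\perp\!\cdot\nabla\Phi+\gamma b(\theta),\qquad\dot s=\gamma .\tag{1}$$

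We treat three choices of $b$ together:
$$b=-\cos^2\theta\ \ (\text{Doll's}),\qquad b=\sin^2\theta\ \ (\text{Sllod}),\qquad b=-\tfrac12-\tfrac14\cos2\theta\ \ (\text{balanced}).$$
The third adds the workless force $\frac\gamma4\cos2\theta\,p^\perp$ to the Doll's equations. All three are reversible under $(t,y,p_x,s)\to(-t,-y,-p_x,-s)$.

Define the virial $W$, the shear pressure $P=P_{xy}V$, and the dissipative flux $J$ by
$$W=(y\partial_x+\partial_s)\Phi,\qquad P=p_xp_y-W,\qquad J=b'(\theta)-W .$$
Here $W$ is the usual sum of $\phi'(r)\,xy/r$ over image separations, and the shear stress is $-P$. Since $\dot\Phi=p\cdot\nabla\Phi+\gamma W$, the friction coefficient and the dilation rate of a volume element $\otimes$ in $(x,y,\theta,s)$ are
$$\zeta=-\dot\Phi-\gamma P,\qquad \dot\otimes/\otimes=\dot\Phi+\gamma J .\tag{2}$$
For Doll's and Sllod, $J=P+p_xp_y$, so friction and phase-volume loss differ. The balanced choice gives $J=P$ and $\dot\otimes/\otimes=-\zeta$.

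### B. Choosing the Pair Potential

Call $\phi$ *admissible* if it has three properties.

1. It is smooth for $r>0$, and it and its derivatives decay faster than any power of $r$.
2. For some integer $n\ge5$, the function $\phi(|q|)-(1-\frac1n)\ln|q|$ is smooth at $q=0$.
3. $\sup\nabla^2\Phi<0$, where the supremum is over all $s$ and all $q\notin\mathcal L_s$.

For example, take
$$\phi'(r)=\Big(1-\frac1n\Big)\frac{f(r^2)}r,\qquad\text{so that}\qquad\nabla^2\phi=2\Big(1-\frac1n\Big)f'(r^2).$$
The Gaussian screening $f=e^{-r^2/R^2}$ is admissible for every $R$. So is any smooth $f$ that falls from 1 to 0 with $f'<0$ on $[0,R^2)$ and vanishes beyond, provided $R>1/\sqrt2$. For a given physical potential, the second property selects the kinetic energies at which $2K$ is $n/(n-1)$ times the Coulomb coupling.

## III. Equilibrium Dynamics at Fixed Strain

### A. Removing the Collision Singularity

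Introduce a new time $\tau$ by $dt=\rho\,d\tau$, with $\rho=e^\Phi$. At $\gamma=0$, (1) is the geodesic flow of the metric $e^{-2\Phi}|dq|^2$, and $\tau$ is arclength. The Gaussian curvature is $\mathcal K=e^{2\Phi}\nabla^2\Phi<0$.

Near a collision write $\Phi=(1-\frac1n)\ln|q|+\Phi_0$, with $\Phi_0$ smooth, and put $x+iy=z^n$. The metric becomes $n^2e^{-2\Phi_0}|dz|^2$, which is smooth at $z=0$. The direction of motion in the $z$ plane is $\vartheta=\theta-(n-1)\arg z$.

Rotation through $2\pi/n$ acts freely on $(z,\vartheta)$. The quotient therefore completes phase space to a smooth compact four-manifold $M$, made up of three-manifolds $M_s$ of fixed strain. On $M$ the motion is generated by
$$X+\gamma Y,\qquad Y=\rho\,Y_0,\qquad Y_0=y\partial_x+\partial_s+b(\theta)\partial_\theta ,$$
where $X$ is the smooth geodesic field. Denote this flow by $g_\gamma^\tau$. Note that $Xs=0$ and $Ys=\rho$.

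Near a collision,
$$\rho=|z|^{n-1}e^{\Phi_0},\qquad Y_0z=\frac{\operatorname{Im}z^n}{nz^{n-1}},\qquad Y_0\vartheta=b(\theta)-(n-1)\operatorname{Im}\frac{Y_0z}z .$$
Each component of $Y$ is thus a smooth function times a function that is smooth for $z\ne0$ and homogeneous in $z$ of degree at least $n-1\ge4$. Hence $Y\in C^3$. For the same reason $\rho$, $\rho P$, and $\rho J$ are $C^3$.

The function $\rho$ vanishes only at collisions, which are isolated in $\tau$. By compactness, its integral over any unit interval of $\tau$ has a positive lower bound for small $\gamma$.

Along a nonzero perpendicular Jacobi field $j$ we have $(jj')'=j'^2-\mathcal Kj^2$. This has a positive integral over every interval. The flow on each $M_s$ is therefore a contact Anosov flow [18].

Let $\mu_s$ be its Liouville probability measure. Equilibrium averages in physical time are
$$\langle B\rangle_s=\frac{\mu_s(\rho B)}{\mu_s(\rho)}=\frac1{Z(s)}\int Be^{-\Phi}\,dq\,d\theta ,$$
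and we write $\delta B=B-\langle B\rangle_s$. Differentiating $Z$ in coordinates that shear with the lattice gives
$$\langle P\rangle_s=\langle J\rangle_s=-\langle W\rangle_s=(\ln Z)' .\tag{3}$$

Finally, put $m=\mu_s\,ds/\mu_s(\rho)$. Then $\rho m=Z^{-1}e^{-\Phi}dq\,d\theta\,ds$. The divergence of $Y_0$ with respect to this measure is $b'-W-Z'/Z=\delta J$. Hence
$$\operatorname{div}_mX=0,\qquad\operatorname{div}_mY=\rho\,\delta J .\tag{4}$$

### B. Decay of Correlations, Uniformly in the Strain

We use two published results.

* **Mixing** [19]. A smooth contact Anosov flow has exponentially decaying correlations for $C^1$ functions.
* **Stability of resonances** [20–22]. For a smooth Anosov flow, the Laplace transform of the correlation of smooth functions $F,G$ continues meromorphically. Under $C^\infty$-small changes of the flow, the resonances (the poles of the continued resolvent) in a bounded region move continuously, counted with multiplicity. On compact sets free of resonances the transform is bounded by $C\|F\|_{C^k}\|G\|_{C^k}$, with $C$ and $k$ locally independent of the flow.

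Define the unit-time average $SG=\int_0^1G\circ g_0^\tau\,d\tau$.

**Lemma 1.** *There are $C,\beta>0$, independent of $s$, such that $\mu_s(G)=0$ implies*
$$|\mu_s(F\,S^NG)|\le Ce^{-14\beta N}\|F\|_{C^1}\|G\|_{C^1}.$$
*The same holds for any smooth compact family of such flows.*

*Proof.* Begin with smooth $F,G$, and write $\mu_s(F\,G\circ g_0^\tau)=\int e^{i\xi\tau}\Sigma(\xi)\,d\xi$. The spectral theorem gives $\int|\Sigma|\le\|F\|_{L^2}\|G\|_{L^2}$.

By mixing, zero is a simple resonance, and its residue vanishes on $G$. Stability and compactness then give a radius $r_0$ within which no flow of the family has another resonance. Apply this to $X$ and $-X$, and use the maximum principle. After decreasing $r_0$, the function $\Sigma$ is holomorphic on $|\xi|\le r_0$ and bounded there by $C\|F\|_{C^k}\|G\|_{C^k}$.

Now
$$\mu_s(F\,S^NG)=\int\Big(\int_0^1e^{i\xi\tau}d\tau\Big)^N\Sigma(\xi)\,d\xi .$$
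Replace the segment $[-r_0,r_0]$ by the upper semicircle. On the new contour the bracket has modulus at most a constant less than 1. This gives exponential decay with $C^k$ norms.

For $C^1$ functions, smooth $F$ and $G$ on the scale $e^{-cN}$ with $c$ small, keeping $G$ centered. Since $S$ is a contraction on $L^2$, the smoothing error is also exponentially small. ∎

### C. Positivity of the Green–Kubo Integrals

For $\rho A,\rho B\in C^1$ define
$$D_s(A,B)=\frac1{\mu_s(\rho)}\int_0^\infty\mu_s\big(\rho\,\delta A\cdot(\rho\,\delta B)\circ g_0^\tau\big)\,d\tau .$$
This is the Green–Kubo integral, written with the regular clock. Indeed, the invariance principle [23] and a change of time show that $t^{-1/2}\int_0^t\delta B\,dt$ has limiting variance $2D_s(B,B)$ at equilibrium.

We will also need a series for $D_s$. For $G$ with $\mu_s(G)=0$ put
$$QG=\int_0^1(1-\tau)\,G\circ g_0^\tau\,d\tau,\qquad u_N=\sum_{j<N}S^jQG .$$
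Since $XQ=S-1$,
$$Xu_N=S^NG-G .\tag{5}$$
Also $u_N=\int_0^\infty w_N(\tau)\,G\circ g_0^\tau\,d\tau$, where $w_N(\tau)$ is the probability that $N$ independent uniform variables on $[0,1]$ sum to more than $\tau$. This weight increases to 1. For $G=\rho\,\delta B$, mixing and Lemma 1 therefore give
$$\mu_s(\rho\,\delta A\;u_N)/\mu_s(\rho)=D_s(A,B)+O(e^{-\beta N}),\tag{6}$$
uniformly in $s$. In particular $D_s$ depends continuously on the parameters.

**Lemma 2.** *Let $B=k\sin2\theta+U(q)$, with $\rho B\in C^1$. Then $D_s(B,B)>0$ unless $k=0$ and $U$ is constant.*

*Proof.* A variance is nonnegative. If it vanishes, then $f=\rho\,\delta B$ is a coboundary [24], and $f=Xu$ with $u$ real and $C^1$ by Livšic regularity [25].

Expand in Fourier modes of the direction angle. Following [17], write $X=X_++X_-$, where $X_\pm$ shifts the mode number by $\pm1$ and $X_+^*=-X_-$. For a function $v$ in mode $j\ge0$,
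$$\|X_+v\|^2=\|X_-v\|^2-\tfrac j2\,\mu_s(\mathcal K|v|^2)\ \ge\ \|X_-v\|^2 .$$
In this proof subscripts denote modes. Only the modes $0,\pm2$ occur in $f$, so $X_+u_{j-1}=-X_-u_{j+1}$ for $j\ge4$. Hence
$$\|X_-u_3\|\le\|X_+u_3\|\le\|X_+u_5\|\le\cdots .$$
These norms tend to zero because $X_+u\in L^2$. Thus $X_-u_3=0$, and $f_2=X_+u_1$.

Evaluate the holomorphic quadratic differential $(dx+i\,dy)^2$ on unit tangent vectors. This gives $\Omega=e^{2\Phi}e^{2i\theta}$, which is smooth on $M_s$ and satisfies $X_-\Omega=0$. So $f_2$ is orthogonal to $\Omega$. But $f_2=k\rho e^{2i\theta}/2i$, and therefore $k=0$.

Now $X_+u_1=0$, so the inequality gives $X_-u_1=0$. Complex conjugation gives $X_+u_{-1}=0$. Hence $f_0=0$, and $U$ is constant. ∎

## IV. Nonequilibrium Shear Flow Along Unstable Curves

### A. Standard Pairs

Choose a smooth frame $E_1,\dots,E_4$ on $M$, consisting of the usual three fields of a unit tangent bundle and one transverse field. Declare it orthonormal.

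The unstable lines $E^u$ of $g_0$ expand exponentially. The action on $TM_s/E^u$ is bounded, and $ds$ is conserved. The action on $TM/E^u$ is therefore triangular, with norm at most $C_0(1+\tau)$, where $C_0\ge1$.

Fix a large time $T$, and set $H=2C_0(1+T)$ and $L=Dg_\gamma^T$. For a unit vector $\mathbf t$, let $\Pi$ be the projection perpendicular to $L\mathbf t$. We can choose $T$ so that $3H^2\le e^{\beta T}$ and so that
$$\Gamma:=|L\mathbf t|\ge2H,\qquad\|\Pi L\|\le H\tag{7}$$
for small $\gamma$ and all $\mathbf t$ within a small angle $\alpha_0$ of $E^u$. These inequalities hold strictly on $E^u$ at $\gamma=0$, and they extend by continuity.

Since normal growth is less than half the stretching, every sufficiently thin cone about $E^u$ is mapped into itself once $\gamma$ is small enough. We take $\alpha_0$ this small. We also fix a thinner invariant cone, of angle $\alpha_1$, which $g_\gamma^\tau$ carries within angle $\alpha_0/2$ for $0\le\tau\le T$.

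Consider $C^3$ curves $c:\mathbb R\to M$ with arclength $\sigma$ and unit tangent $\mathbf t(\sigma)$, expressed in the frame. Subscript 1 will denote the image under $g_\gamma^T$, so that $\mathbf t_1=L\mathbf t/\Gamma$ and $d\sigma_1=\Gamma\,d\sigma$. Differentiation and (7) give
$$|\mathbf t_1'|\le\tfrac12|\mathbf t'|+C,\qquad|\mathbf t_1''|\le\tfrac12|\mathbf t''|+C(1+|\mathbf t'|^2).\tag{8}$$
The leading coefficients are in fact $H/\Gamma^2$ and $H/\Gamma^3$. The bounds $|\mathbf t'|\le B_1$ and $|\mathbf t''|\le B_2$ are thus preserved if $B_1$, and then $B_2$, are large.

A *standard curve* obeys these bounds and stays within angle $\alpha_1$ of $E^u$. We choose the bounds large enough to include the integral curves of some smooth line field that is tangent to the $M_s$ and lies in this cone. A *regular family* is a set of curves within angle $\alpha_0$ that has uniform bounds on $\mathbf t'$ and $\mathbf t''$.

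For a compactly supported density $h(\sigma)$ put
$$\|h\|_j=\sum_{i\le j}\omega^i\int|h^{(i)}|\,d\sigma .$$
The image density is $h_1=h/\Gamma$, and $\Gamma\ge2$ has two bounded derivatives. Each differentiation with respect to $\sigma_1$ brings a factor $1/\Gamma$. For a small fixed $\omega$ this gives
$$\|h_1\|_0=\|h\|_0,\qquad\|h_1\|_2-\|h_1\|_0\le\tfrac23\big(\|h\|_2-\|h\|_0\big)+\tfrac16\|h\|_0 .\tag{9}$$

A *standard pair* is a standard curve with a probability density satisfying $\|h\|_2\le2$. By (8) and (9), $g_\gamma^T$ preserves standard pairs. Their images at all times $\tau\ge0$ form a regular family within angle $\alpha_0/2$, with bounded $\|h\|_2$. We write
$$\ell_\tau(f)=\int h(\sigma)\,f\big(g_\gamma^\tau c(\sigma)\big)\,d\sigma .$$

### B. Controlling Derivatives by Averaging

Derivatives of $G\circ g_0^\tau$ grow at the Lyapunov rate. Their averages along curves grow much more slowly.

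**Lemma 3.** *On any regular family, for $j=1,2$,*
$$\Big|\int h\;E_{i_1}\!\cdots E_{i_j}(G\circ g_0^\tau)\,d\sigma\Big|\le Ce^{\beta\tau}\|G\|_{C^j}\|h\|_j .$$

*Proof.* Use (8) to enlarge the family to one invariant under $g=g_0^T$. Put $\mathcal N_0(f)=\sup|f|$. Let $\mathcal N_j(f)$ be the supremum of
$$\Big|\int\sum h_{i_1\dots i_j}E_{i_1}\!\cdots E_{i_j}f\,d\sigma\Big|$$
over the family and over arrays with $\|h\|_j\le1$. Decreasing $\omega$ gives equivalent norms, so we may do so within this proof.

By the chain rule, the integral for $f\circ g$ is an integral for $f$ along the image curve, with array $L^{\otimes j}h/\Gamma$. When $j=2$ there are also first-order terms, bounded by $C\mathcal N_1(f)$. In each factor write
$$L=\Pi L+\mathbf t_1\mathbf t_1^{\mathsf T}L .$$

The array $(\Pi L)^{\otimes j}h/\Gamma$ has norm at most $(H^j+C\omega)\|h\|_j$. This follows from (7), because a derivative falling on $\Pi$, $L$, or $\Gamma$ leaves a lower derivative of $h$ and so gains a factor $\omega$.

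Every other term contains the tangential derivative $d/d\sigma_1$. Move it to the left, at the cost of a first-order commutator when $j=2$, and integrate by parts. This lowers the order by one and uses one derivative of $h$. For small $\omega$ we obtain
$$\mathcal N_j(f\circ g)\le2H^j\mathcal N_j(f)+C\mathcal N_{j-1}(f).$$
Iteration gives $\mathcal N_j(f\circ g^k)\le C(3H^2)^k\|f\|_{C^j}$. Now write $\tau=kT+r$ with $0\le r<T$, take $f=G\circ g_0^r$, and use $3H^2\le e^{\beta T}$. ∎

Call a function on $M$ *centered* if its $\mu_s$ average vanishes for every $s$.

**Lemma 4.** *For centered $G\in C^2$, every standard pair, and every $\tau\ge0$,*
$$|\ell_\tau(S^NG)|+|\ell_\tau(YS^NG)|\le Ce^{-\beta N}\|G\|_{C^2}.$$

*Proof.* Take $\|G\|_{C^2}=1$. The components of $Y$ can be absorbed into the density, so it suffices to treat $f=S^NG$ and $f=E_iS^NG$. We may assume that $N$ is large.

For small $w\in\mathbb R^4$, let $\Theta_w$ be the composition of the flows of $E_1,\dots,E_4$ for times $w_1,\dots,w_4$. With $\chi$ a smooth probability density on the unit ball, put
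$$f_\epsilon=\int\chi(w)\,f\circ\Theta_{\epsilon w}\,dw .$$

The slightly displaced curves still form a regular family, and $S^NG$ is an average of $G\circ g_0^{\tau'}$ over $0\le\tau'\le N$. Differentiating in $\epsilon$ and applying Lemma 3 gives
$$\Big|\int h\,(f-f_\epsilon)\,d\sigma\Big|\le C\epsilon\,e^{\beta N}.$$

On the other hand, $f_\epsilon$ is the integral of $f$ against a smooth kernel with respect to $\mu_s\,ds$. The $j$th derivatives of that kernel are $O(\epsilon^{-4-j})$. Move $E_i$, if present, onto the kernel, and apply Lemma 1 on each $M_s$. This gives
$$\sup|f_\epsilon|\le C\epsilon^{-6}e^{-14\beta N}.$$
The choice $\epsilon=e^{-2\beta N}$ completes the proof. ∎

### C. Linear Response of Individual Trajectories

An overbar denotes an average over physical time. An estimate for $\overline B$ means that both the upper and the lower limits of $t^{-1}\int_0^tB\,dt$ satisfy it.

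**Proposition 5.** *There are $a,\gamma_0>0$ with the following property. If $\rho B\in C^3(M)$ and $0<|\gamma|<\gamma_0$, then at almost every point of every standard curve*
$$\overline B=\int_0^1\big[\langle B\rangle_s-\gamma D_s(J,B)\big]\,ds+O(|\gamma|^{1+a}).$$
*The error constant is independent of $\gamma$ and of the initial point.*

*Proof.* Fix a multiple $T_1\ge|\gamma|^{-3}$ of $T$. For a standard pair put $[f]=T_1^{-1}\int_0^{T_1}\ell_\tau(f)\,d\tau$.

**Step 1: a first-order bound.** Let $G\in C^2$ be centered. Integrate the identity $\frac d{d\tau}\ell_\tau(u_N)=\ell_\tau\big((X+\gamma Y)u_N\big)$ and use (5):
$$[G]=[S^NG]+\gamma[Yu_N]+\frac{\ell_0(u_N)-\ell_{T_1}(u_N)}{T_1}.$$
Lemma 4 applies to each term $S^jQG$ of $u_N$. Letting $N\to\infty$ gives
$$|[G]|\le C|\gamma|\,\|G\|_{C^2}.\tag{10}$$
Keeping the first $N$ terms of the resulting series gives
$$[G]=\gamma[Yu_N]+O\big(|\gamma|e^{-\beta N}+|\gamma|^3\big).\tag{11}$$

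**Step 2: identifying the coefficient.** Take $G=\rho\,\delta B\in C^3$. For some fixed $\Lambda>0$ we have $\|u_N\|_{C^3}\le Ce^{\Lambda N}$. Decompose
$$Yu_N=\rho R_N(s)+f_N,\qquad R_N(s)=\mu_s(Yu_N)/\mu_s(\rho).$$
The function $f_N$ is centered, so (10) gives $[f_N]=O(|\gamma|e^{\Lambda N})$.

Along every trajectory $\rho\,d\tau=ds/\gamma$. Hence
$$[\rho R_N]=[\rho]\int_0^1R_N\,ds+O\big(e^{\Lambda N}/(|\gamma|T_1)\big).$$
By (4) and (6),
$$\int_0^1R_N\,ds=\int Yu_N\,dm=-\int u_N\,\rho\,\delta J\,dm=-D+O(e^{-\beta N}),$$
where $D=\int_0^1D_s(J,B)\,ds$.

Insert these estimates into (11). Choose $N=\lfloor\ln(1/|\gamma|)/(\Lambda+\beta)\rfloor$ and set $a=\beta/(\Lambda+\beta)$. Every standard pair then satisfies
$$\big|[G+\gamma D\rho]\big|\le\varepsilon:=C|\gamma|^{1+a}.\tag{12}$$

**Step 3: passing to trajectories.** Fix $\gamma$, and put
$$g=g_\gamma^{T_1},\qquad F=\frac1{T_1}\int_0^{T_1}(G+\gamma D\rho)\circ g_\gamma^\tau\,d\tau .$$
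Multiply the density of a standard pair by $e^{\lambda F}$. By (12), its mass becomes at most $1+|\lambda|\varepsilon+O(\lambda^2)$. This is at most $e^{2|\lambda|\varepsilon}$ for small $\lambda$, chosen independently of the pair.

The renormalized density has $\|h\|_2\le2+O(\lambda)$. By (9), its image under $g$ is again standard when $\lambda$ is small. Induction gives
$$\int h\,\exp\Big(\lambda\sum_{j<k}F\circ g^j\Big)d\sigma\le e^{2|\lambda|\varepsilon k}.$$
Use both signs of $\lambda$. The sum exceeds $3\varepsilon k$ in magnitude with probability at most $2e^{-|\lambda|\varepsilon k}$. The Borel–Cantelli lemma now gives, almost everywhere,
$$\limsup_{\tau\to\infty}\frac1\tau\Big|\int_0^\tau(G+\gamma D\rho)\,d\tau\Big|\le3\varepsilon .$$

Wide bump functions provide standard densities that are positive on any given interval, so the conclusion holds along the whole curve. Finally, $dt=\rho\,d\tau$, the ratio $t/\tau$ is eventually bounded below, and the time average of $\langle B\rangle_s$ is $\int_0^1\langle B\rangle_s\,ds$. ∎

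## V. Describing the Steady States

### A. Newton's Law and the Loss of Phase Volume

Define
$$\eta=\int_0^1D_s(J,P)\,ds,\qquad\kappa=\int_0^1D_s(J,J)\,ds .$$
Doll's and Sllod give the same values. In averaging $\zeta$ and $\dot\otimes/\otimes$ we use time intervals ending outside a fixed small collision core. The term $\dot\Phi$ in (2) then averages to zero.

**Theorem 1.** *Let $\phi$ be admissible and $0<|\gamma|<\gamma_0$. For every initial strain and Lebesgue-almost every initial $(q,\theta)$,*
$$\overline P=-\eta\gamma+O(|\gamma|^{1+a}),\qquad\overline\zeta=\eta\gamma^2+O(|\gamma|^{2+a}),$$
$$\overline{\dot\otimes/\otimes}=-\kappa\gamma^2+O(|\gamma|^{2+a}),\qquad\kappa>0 .$$

*Proof.* Each $M_s$ is smoothly foliated by standard curves. By Fubini's theorem, Proposition 5 holds almost everywhere on it. Apply that proposition to $P$ and $J$. Their equilibrium averages integrate to zero by (3), because $Z$ is periodic. The three formulas follow from (2), and Lemma 2 gives $\kappa>0$. ∎

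Thus at small strain rates phase volume shrinks exponentially along almost every trajectory. Reversibility also supplies motions along which it grows exponentially, but these have measure zero.

### B. The Sign of the Viscosity

**Theorem 2.** *For the balanced equations, $\eta=\kappa>0$ for every admissible potential. For Doll's and Sllod, every admissible $\phi$ is a limit of admissible potentials $\phi_\epsilon$ with $\eta>0$, in the sense that $\phi_\epsilon-\phi\to0$ uniformly with all derivatives.*

*Proof.* The first statement follows from $J=P$.

For the second, choose a nonzero smooth function $\chi(k)$ supported in $1.02<k/2\pi<1.08$. Add to $\phi$ the radial function whose two-dimensional Fourier transform is $\epsilon\chi(k)\cos(k/\epsilon^2)$. This function decays rapidly, and all its derivatives are $O(\epsilon)$.

For $|s|\le\frac12$, the only reciprocal lattice vectors that can meet the support are $\pm2\pi(1,-s)$. Put $k_s=2\pi\sqrt{1+s^2}$ and $U_s=\cos2\pi(x-sy)$. Poisson summation gives
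$$\Phi_\epsilon=\Phi+2\epsilon\,\chi(k_s)\cos(k_s/\epsilon^2)\,U_s ,$$
so $\phi_\epsilon$ is admissible for small $\epsilon$. Since $(y\partial_x+\partial_s)U_s=0$,
$$W_\epsilon=W-\big(\epsilon^{-1}w_\epsilon(s)+O(\epsilon)\big)U_s,\qquad w_\epsilon=2\chi(k_s)\,k_s'\sin(k_s/\epsilon^2).$$

All the fixed-strain flows belong to the compact family with potentials $\Phi+\xi U_s$, where $|\xi|$ is small. Let $D_s^\epsilon$ denote their Green–Kubo integrals. Lemma 1 bounds these uniformly, and so
$$\eta(\phi_\epsilon)=\epsilon^{-2}\int_{-1/2}^{1/2}w_\epsilon^2\,D_s^\epsilon(U_s,U_s)\,ds+O(\epsilon^{-1}).$$
Lemma 2 and continuity bound $D_s^\epsilon(U_s,U_s)$ below by a positive constant. Also $\int w_\epsilon^2\,ds\to2\int\chi(k_s)^2k_s'^2\,ds>0$. Hence $\eta(\phi_\epsilon)>0$ for small $\epsilon$. ∎

### C. The Lyapunov Spectrum and the Loss of Dimension

The cone argument of Section IV A, applied forward and backward in time, gives invariant strong unstable and strong stable line fields for $g_\gamma$. They converge uniformly to the equilibrium ones as $\gamma\to0$.

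A *steady state* is an ergodic invariant probability measure whose conditional measures on strong unstable curves are absolutely continuous. These are the ergodic Gibbs $u$-states. They exist, and for Lebesgue-almost every point of $M$ each limit of the time-averaged distribution is a mixture of them [26,27].

We measure Lyapunov exponents on $M$, per unit physical time. Let $\bar\lambda>0$ be the positive equilibrium exponent averaged over the strain.

**Theorem 3.** *As $\gamma\to0$, uniformly over steady states,*
$$\lambda_1=\bar\lambda+o(1),\qquad\lambda_2,\lambda_3=o(1),\qquad\lambda_4=-\bar\lambda+o(1),$$
$$\lambda_1+\lambda_2+\lambda_3+\lambda_4=-\kappa\gamma^2+O(|\gamma|^{2+a}).$$
*The Kaplan–Yorke dimension is*
$$D_{KY}=4-\frac{\kappa\gamma^2}{\bar\lambda}+o(\gamma^2).$$
*Each steady state has Hausdorff dimension at most $D_{KY}<4$, and is therefore singular.*

*Proof.* Strong unstable curves are uniformly $C^3$ [28]. Each is the image of another under arbitrarily many iterates of $g_\gamma^T$, so (8) makes them standard.

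Let $\nu$ be a steady state. Its generic points occupy positive length on one of these curves. Proposition 5 therefore applies to the averages $\nu(\rho B)/\nu(\rho)$. Taking $B=f/\rho$ for smooth $f$ shows that $\nu/\nu(\rho)\to m$ weakly, uniformly in the choice of $\nu$.

The extreme exponents are integrals, against $\nu/\nu(\rho)$, of the logarithmic stretching along the two strong line fields. These integrands converge uniformly. Hence $\lambda_1\to\bar\lambda$, and $\lambda_4\to-\bar\lambda$ because the equilibrium flow preserves volume.

By (4), the sum of the exponents is $\gamma\,\nu(\rho\,\delta J)/\nu(\rho)$, which Proposition 5 evaluates. One middle exponent vanishes, namely that of the flow direction. The other must then tend to zero.

It follows that $D_{KY}=3+(\lambda_1+\lambda_2+\lambda_3)/|\lambda_4|$ has the stated expansion. For an ergodic measure of a $C^2$ diffeomorphism, the Hausdorff dimension is at most the Kaplan–Yorke dimension [29]. Apply this to a time-$\tau$ map for which $\nu$ is ergodic. ∎

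### D. A Continuum of Energies

The restriction to special temperatures disappears for the dissipation results if the thermostat fixes the total energy $E=p^2/2+\Phi$. Take
$$\phi(r)=-r^{-4/3}e^{-r^2/R^2},\qquad v=\sqrt{2(E-\Phi)},$$
with any $R>0$. Writing $\hat p=(\cos\theta,\sin\theta)$, the equations are
$$\dot q=v\hat p+\gamma y\,e_x,\qquad\dot\theta=-\hat p^\perp\!\cdot\nabla\Phi/v+\gamma b(\theta),\qquad\dot s=\gamma .$$

**Theorem 4.** *There is an $E_0$ such that, for every $E>E_0$, the phase-volume statement of Theorem 1 and all of Theorem 3 hold for this flow, with $J=b'(\theta)$ and $\kappa>0$.*

*Proof.* It suffices to check the properties established in Section III A. The metric is now $v^2|dq|^2$, and $\rho=v^{-2}$. With $x+iy=z^3$ the metric is smooth at collisions, and $\rho$ is $|z|^4$ times a smooth positive function. Thus $Y$ and $\rho J$ are $C^3$ as before.

The physical equilibrium measure is $dq\,d\theta$. The dilation rate is exactly $\gamma b'(\theta)$, and (4) holds with $J=b'$ and $\langle J\rangle_s=0$.

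For the curvature, write $U=-\Phi=\sum U_l$, with one positive term for each image. We have $\nabla^2\ln U_l=-4/R^2$. The Cauchy–Schwarz inequality $|\nabla U|^2\le U\sum|\nabla U_l|^2/U_l$ then gives
$$(E+U)^2\,\nabla^2\ln(E+U)\ \ge\ E\,\nabla^2U-4U^2/R^2 .$$
Also
$$\nabla^2U_l=U_l\Big(\frac{16}{9r^2}+\frac4{3R^2}+\frac{4r^2}{R^4}\Big)>0 .$$
The ratio $U^2/\nabla^2U$ is $O(r^{2/3})$ at collisions, and so it is bounded. The curvature is therefore negative off collisions whenever
$$E>E_0=\frac4{R^2}\sup\frac{U^2}{\nabla^2U}.$$
Lemma 2 holds with $\Omega=v^{-2}e^{2i\theta}$, and the remaining arguments are unchanged. ∎

### E. Problems That Remain

For the uncorrected Doll's and Sllod equations we have not proved $\eta>0$ for every admissible potential, although $\kappa$ is always positive. We have not shown that the steady state is unique, or that its dimension equals $D_{KY}$. The time averages are confined to the stated error bounds, but their convergence is not proved.

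The bounded potential of [6] needs other methods. Its isokinetic equilibrium motion is a geodesic flow on a smooth torus, and such a flow is never Anosov.
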